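\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\SEM}{\mathsf{SEM}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\Thin}{\mathit{Thin}}
\newcommand{\Free}{\mathit{Free}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
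\newcommand{\cat}{{}^{\frown}}

\begin{document}

\title{Thin sets and unavoidable patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $\ell\geq 2$ we construct a computable stable $\ell$-coloring
$u$ of pairs and an $\omega$-model of $\WKL$ and the free set theorem
with two properties. Every finite coloring of pairs in the model is a
function of $u$ on some infinite set of the model, and on every
infinite set of the model $u$ realizes all finite $\ell$-colored
patterns. It follows that: (1) the thin set theorem $\TS^2_3$ does not
imply the Erd\H{o}s--Moser theorem, which settles the one case for
pairs left open by Liu and Patey; (2) $\TS^2_{\ell+1}$ implies a
Ramsey-like theorem for pairs iff each forbidden pattern uses more than
$\ell$ colors; (3) the free set theorem implies no Ramsey-like theorem
of exponent at least two.
\end{abstract}

\maketitle

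\section{Introduction}
\label{sec1}
Much of what is known about the logical strength of Ramsey's theorem
comes from comparing its weakenings. Instead of an infinite homogeneous
set, one may ask for an infinite set
\begin{itemize}
\item on which some color is missing;
\item which is free for a given function;
\item on which a given tournament is transitive;
\item on which a given finite configuration of colors never occurs.
\end{itemize}
The first two demands restrict the values of a coloring, and the last
two restrict how the values are arranged. We show that demands of the
first kind give no control of the second kind, beyond what follows from
counting colors.

We work over the base theory $\RCA$ of reverse mathematics, see
\cite{Simpson}. An $\omega$-model of $\RCA$ is a Turing ideal. It
satisfies $\WKL$ iff it contains a path through each of its infinite
binary trees, and it satisfies $\COH$ iff for each of its sequences of
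sets $R_0,R_1,\ldots$ it contains a cohesive set, i.e.\ an infinite set
which, for every $i$, is almost contained in $R_i$ or in its complement.

\begin{definition}
The \emph{thin set theorem} $\TS^n_k$, for $k\geq 2$, says that for
every $g:[\omega]^n\to k$ there is an infinite $H$ with
$g([H]^n)\neq k$. A set $H$ is \emph{free} for $f:[\omega]^n\to\omega$
iff $f(t)\notin H\setminus t$ for all $t\in[H]^n$. The \emph{free set
theorem} $\FS$ says that, for every $n$, every such $f$ has an infinite
free set.

The \emph{Erd\H{o}s--Moser theorem} $\EM$ says that every tournament on
$\omega$ has an infinite transitive subtournament. $\SEM$ is its
restriction to stable tournaments, those in which, for each $x$, the
edge between $x$ and $y$ has the same direction for all large $y$.
\end{definition}

Thin and free sets were brought into reverse mathematics by Friedman,
and studied by Cholak, Giusto, Hirst and Jockusch \cite{CGHJ}, Dorais
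et al.\ \cite{DDHMS} and Wang \cite{Wang}. The statement $\TS^2_2$ is
Ramsey's theorem for pairs, $\RT^2_2$, and Patey \cite{PateyThin}
proved that $\TS^2_2,\TS^2_3,\TS^2_4,\ldots$ is strictly decreasing in
strength. The principle $\EM$ follows from $\RT^2_2$, and gives
$\RT^2_2$ back when joined with the ascending or descending sequence
principle \cite{BW}. Lerman, Solomon and Towsner \cite{LST} showed that
$\EM$ is strictly weaker than $\RT^2_2$. Answering a question of Patey,
Liu and Patey proved the following.

\begin{theorem}[Liu and Patey \cite{LiuPatey}]
For every $n$ and all sufficiently large $k$, neither $\TS^n_k$ nor the
free set theorem for $n$-tuples implies $\EM$.
\end{theorem}

For pairs their proof needs $k\geq 4$. It leaves open whether $\TS^2_3$,
the strongest thin set theorem for pairs below $\RT^2_2$, implies $\EM$.

Transitivity is the absence of $3$-cycles, so $\EM$ belongs to the
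family of Ramsey-like theorems introduced by Patey \cite{PateyLike}.

\begin{definition}
Let $f$ be a coloring of $m$-tuples and let $p:[r]^m\to k$, where
$r=\{0,\ldots,r-1\}$. A set $\{x_0<\cdots<x_{r-1}\}$ \emph{realizes} $p$
in $f$ iff $f(\{x_i:i\in a\})=p(a)$ for all $a\in[r]^m$. Let $\cW$ be a
nonempty finite set of such $p$, each with $r\geq m$. The
\emph{Ramsey-like} statement $\RT^m_k(\cW)$ says that for every
$f:[\omega]^m\to k$ there is an infinite set no subset of which realizes
a member of $\cW$ in $f$.
\end{definition}

The proof in \cite{LiuPatey} preserves a two-dimensional form of
hyperimmunity. Mimouni and Patey \cite{MP} determined which statements
$\RT^2_2(\{p\})$ preserve that property. Some do, as does their half
Erd\H{o}s--Moser theorem, which asks for transitivity in only one of the
two colors. So that property cannot separate thin or free sets from
these weaker statements, however many colors are allowed.

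Our main theorem treats all patterns at once, with the optimal number of
colors for pairs.

\begin{theorem}
\label{main}
Let $\ell\geq 2$. There are a computable stable $u:[\omega]^2\to\ell$
and an $\omega$-model $\cM$ of $\WKL+\COH+\FS$ such that:
\begin{enumerate}
\item for every infinite $H\in\cM$ and every $p:[r]^2\to\ell$, some
subset of $H$ realizes $p$ in $u$;
\item for every $k$, every $g:[\omega]^2\to k$ in $\cM$ and every
infinite $X\in\cM$, there are an infinite $H\subseteq X$ in $\cM$ and a
map $\varphi:\ell\to k$ with $g=\varphi\circ u$ on $[H]^2$;
\item for every $n\geq1$ there is $k$ such that $\cM$ satisfies
$\TS^n_k$.
\end{enumerate}
In particular, by $(2)$, $\cM$ satisfies $\TS^2_{\ell+1}$.
\end{theorem}

Thus in $\cM$ the single coloring $u$ is the only obstruction to
Ramsey's theorem for pairs, and no infinite set makes $u$ any simpler.
The main application is the following.

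\begin{corollary}
\label{cor1}
$\WKL+\COH+\FS+\TS^2_3$ does not imply $\SEM$, even over
$\omega$-models. Hence $\TS^2_k$ implies $\EM$ over $\RCA$ iff $k=2$.
\end{corollary}

The same models determine, for every number of colors, which Ramsey-like
theorems for pairs follow from the thin set theorem for pairs.

\begin{corollary}
\label{cor2}
For $\ell\geq2$ and a Ramsey-like statement $\RT^2_k(\cW)$, the
following are equivalent:
\begin{enumerate}
\item $\RCA+\TS^2_{\ell+1}$ proves $\RT^2_k(\cW)$;
\item every $\omega$-model of $\WKL+\COH+\FS+\TS^2_{\ell+1}$ satisfies
$\RT^2_k(\cW)$;
\item every member of $\cW$ takes more than $\ell$ values.
\end{enumerate}
\end{corollary}

\begin{corollary}
\label{cor3}
$\WKL+\COH+\FS$ implies no Ramsey-like statement $\RT^m_k(\cW)$ with
$m\geq 2$, even over $\omega$-models.
\end{corollary}

Several ingredients are borrowed. The priority strategy that builds $u$
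is the one Mimouni and Patey \cite[Section 2]{MP} use against
probabilistic algorithms. Mathias forcing with a compactness argument
over all colorings comes from Seetapun and Slaman \cite{SS}, Cholak,
Jockusch and Slaman \cite{CJS}, and Dzhafarov and Jockusch \cite{DJ}.
The induction on the exponent and the shape of the conditions for thin
and free sets follow Wang \cite{Wang}, as in
\cite{PateyThin,LiuPatey}. What we add is the property to be preserved
(Definition \ref{deftame}) and a way of preserving it by structural
Ramsey theory (Proposition \ref{key}).

Section \ref{sec2} fixes notation. Section \ref{sec3} explains the idea,
builds $u$ and proves the basic preservation facts. Section \ref{sec4}
contains the forcing construction and the proof of Theorem \ref{main}.
The corollaries are derived in Section \ref{sec5}, and Section
\ref{sec6} collects remarks and questions.

\section{Preliminaries}
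\label{sec2}
Fix $\ell\geq2$. We write $[X]^{\leq n}$ for the set of subsets of $X$
with at most $n$ elements, including $\emptyset$. For sets $E,F$ we write
$E<F$ iff every element of $E$ is below every element of $F$, and $F>m$
iff $\{m\}<F$. For a coloring of pairs, the notation $u(x,y)$ presumes
$x<y$, and $u$ is \emph{stable} iff $\lim_y u(x,y)$ exists for all $x$.
A \emph{block} is a nonempty finite subset of $\omega$. The sequence
$\vec B$ with the block $C$ appended is $\vec B\cat C$.

From now on a \emph{pattern} is a map $p:[r]^2\to\ell$ with $r\geq1$,
and $r$ is its number of \emph{vertices}. We use the theorem of
Ne\v{s}et\v{r}il and R\"odl \cite{NR} and Abramson and Harrington
\cite{AH}: for finite linearly ordered structures $\mathbf A,\mathbf B$
in a finite relational language and every $k$, there is such a structure
$\mathbf C$ with the property that every $k$-coloring of the copies of
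$\mathbf A$ in $\mathbf C$ is constant on those lying inside some copy
of $\mathbf B$.

\begin{fact}
\label{NRfact}
For every pattern $p$ and all $h,k\geq 1$ there is a pattern $q$, with
$N$ vertices say, with the following property. For every $k$-coloring of
the nonempty members of $[N]^{\leq h}$, there is $P\subseteq N$ realizing
$p$ in $q$ such that the color of a nonempty $a\in[P]^{\leq h}$ depends
only on the pattern that $a$ realizes in $q$.
\end{fact}
\begin{proof}
View patterns as ordered structures with $\ell$ binary relations.
Starting from $p$, apply the theorem successively, once for each pattern
$\mathbf A$ with at most $h$ vertices. In the resulting structure, give
color $0$ to each pair which does not form a two-vertex pattern. This
defines $q$ and does not disturb the existing copies of $p$.
\end{proof}

\section{Basic ideas and first steps}
\label{sec3}

\subsection{The difficulty with three colors}
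\label{subsec1}
This subsection is informal and is not used in the proofs. Let $\ell=2$
and let $g:\omega\to3$ be the limit of a stable instance of $\TS^2_3$. We
want a set $G$ omitting a color of $g$, such that the output of a given
functional with oracle $G$ contains a $3$-cycle of the tournament coded
by $u$.

The natural strategy has two rounds. Find a finite piece $F_0$ of $G$
producing an output $x$. Hold $u(x,\cdot)$ at $1$ until a second piece
$F_1$ produces an output $y$. Then give $x$ the limit $0$ and $y$ the
limit $1$. By compactness the pieces can be taken monochromatic. Even so,
three colors may be lost: the color that $F_0$ appears to have while we
wait, the final color of $F_0$, and the final color of $F_1$. If $g$ has
only three colors, there may be none left to omit.

We therefore play many rounds, following a large pattern $q$. In round
$j$ everything found in round $i<j$ is held at $q(i,j)$. Any round may be
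the last: we leave round $j$ only on being shown a guess at $g$ according
to which we have not yet succeeded. Let $h(i,j)$ be the color that this
guess assigns to $F_i$. If all rounds were completed, Fact \ref{NRfact}
would give a copy of the desired pattern on which $h(i,j)$ depends only
on $q(i,j)$. Along that copy only two colors are lost, so one of the
guesses shows success after all. Hence some round is the last one, and in
that round we succeed.

\subsection{The coloring $u$}
\label{subsec2}
Let $u:[\omega]^2\to\ell$ be stable, and put $A(x)=\lim_y u(x,y)$.

\begin{definition}
\label{deftame}
Let $p$ be a pattern with $r+1$ vertices. A \emph{$p$-chain} of length
$j\leq r$ is a sequence of blocks $B_0<\cdots<B_{j-1}$ such that
\[
u(x,y)=p(i,i')\quad\text{whenever }i<i'<j,\ x\in B_i,\ y\in B_{i'}.
\]
It is \emph{settled} iff $A(x)=p(i,j)$ whenever $i<j$ and $x\in B_i$. It
is \emph{full} iff $j=r$.

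A set $W$ of finite sequences of blocks is \emph{$p$-progressive} iff it
contains the empty sequence and, for every settled $p$-chain
$\vec B\in W$ that is not full and every $m$, there is a block $C>m$ with
$\vec B\cat C\in W$.

A set $Z$ is \emph{tame} iff for every pattern $p$, every $Z$-c.e.\
$p$-progressive set contains a full settled $p$-chain.
\end{definition}

Note that progressiveness asks nothing of chains that are not settled.
Shrinking the blocks of a settled chain gives a settled chain, and every
set computable from a tame set is tame.

\begin{fact}
\label{exists}
There is a computable stable $u:[\omega]^2\to\ell$ for which $\emptyset$
is tame.
\end{fact}
\begin{proof}
Effectively list all pairs $(p_e,V_e)$ consisting of a pattern, with
$r_e+1$ vertices, and a c.e.\ set of sequences of blocks containing the
empty sequence. Requirement $e$ has a \emph{state}, which is a sequence
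of blocks, initially empty. It also has a marker $m_e$, initially $0$.

At stage $s$ we first define $u(x,s)$ for $x<s$. If some requirement $e$
has state $(B_0,\ldots,B_{j-1})$ and $x\in B_i$, let $u(x,s)=p_e(i,j)$.
Otherwise let $u(x,s)=0$. Next look for the least $e\leq s$ whose state
$\vec B$ has length less than $r_e$ and for which some $\vec B\cat C$
with $C\subseteq(m_e,s]$ has entered $V_e$ by stage $s$. If there is one,
$e$ \emph{acts}: its state becomes $\vec B\cat C$, the states of all
$e'>e$ become empty, and $m_{e'}$ becomes $s$ for all $e'\geq e$.

The markers keep the blocks of the current states pairwise disjoint, so
$u$ is well defined. By induction each requirement acts finitely often.
Once $e$ has put $x$ in a block, only requirements $e'<e$ can do so
later. Hence $u$ is stable.

When $e$ appends $C$ to $\vec B$, its state was $\vec B$ at the start of
every stage $y\in C$. So each state of $e$ is a $p_e$-chain in $V_e$, and
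the final state is settled. If $V_e$ is $p_e$-progressive, the final
state is full, since otherwise $e$ would act again.
\end{proof}

Fix such a $u$, with its limit $A$, for the rest of the paper.

\begin{fact}
\label{realize}
If $H$ is infinite and tame, then every pattern is realized in $u$ by a
subset of $H$.
\end{fact}
\begin{proof}
Add a last vertex to the given pattern, obtaining $p$. The set of finite
sequences of singletons from $H$ is $H$-c.e.\ and $p$-progressive, so it
contains a full $p$-chain.
\end{proof}

\subsection{Mathias forcing}
\label{subsec3}
Let $Z$ be tame. We write $W_e^G$ for the $e^{\text{th}}$
$Z\oplus G$-c.e.\ set of sequences of blocks, with the empty sequence
added. For finite $\sigma$, let $W_e[\sigma]$ consist of the empty
sequence and the sequences enumerated with oracle $Z\oplus\sigma$ in at
most $\max\sigma$ steps, without a query to $\sigma$ above $\max\sigma$.
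(For $\sigma=\emptyset$ nothing is enumerated.) The sets $W_e[\sigma]$
are uniformly $Z$-computable. For infinite $G$, the set $W_e^G$ is their
increasing union along the initial segments of $G$. The set $Z\oplus G$
is tame iff $G$ meets all the requirements
\begin{itemize}
\item $R(p,e)$: if $W_e^G$ is $p$-progressive, it contains a full settled
$p$-chain.
\end{itemize}

A \emph{reservoir} is an infinite set $X$ such that $Z\oplus X$ is tame.
A \emph{condition} is a pair $(\sigma,X)$, where the \emph{stem} $\sigma$
is finite, $X$ is a reservoir and $\sigma<X$. The condition $(\tau,Y)$
\emph{extends} $(\sigma,X)$ iff
$\sigma\subseteq\tau\subseteq\sigma\cup X$ and $Y\subseteq X$. The
extension is \emph{proper} iff $\tau\neq\sigma$.

We say that $(\sigma,X)$ \emph{secures} $R(p,e)$ iff $W_e[\sigma]$
contains a settled $p$-chain $\vec B$ for which one of the following
holds.

\textbf{Case i}: $\vec B$ is full.

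\textbf{Case ii}: $\vec B$ is not full, and for some $m$ there are no
finite $E\subseteq X$ and block $C>m$ with
$\vec B\cat C\in W_e[\sigma\cup E]$.

In either case every infinite $G$ with
$\sigma\subseteq G\subseteq\sigma\cup X$ meets $R(p,e)$.

\subsection{Some preservation facts}
\label{subsec4}
The first fact is proved by forcing with $\Pi^0_1$ classes, as in
Jockusch and Soare \cite{JS}.

\begin{fact}
\label{wkl}
If $Z$ is tame, every nonempty $\Pi^{0,Z}_1$ class
$\mathcal C\subseteq2^\omega$ has a member $G$ with $Z\oplus G$ tame.
\end{fact}
\begin{proof}
By compactness it suffices, given $\mathcal C$ and $R(p,e)$, to find a
nonempty $\Pi^{0,Z}_1$ subclass all of whose members meet $R(p,e)$.

Suppose that $W_e^G$ is not $p$-progressive for some $G\in\mathcal C$, as
witnessed by $\vec B$ and $m$. Take the members $G'$ of $\mathcal C$ that
agree with $G$ on the use of $\vec B\in W_e^G$ and satisfy
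$\vec B\cat C\notin W_e^{G'}$ for all blocks $C>m$.

Otherwise let $V$ be the set of sequences of blocks
$(K_0,\ldots,K_{j-1})$ such that for every $G\in\mathcal C$ there is
$(B_0,\ldots,B_{j-1})\in W_e^G$ with $B_i\subseteq K_i$ for all $i$. By
compactness $V$ is $Z$-c.e. Let $\vec K\in V$ be a settled $p$-chain that
is not full, and let $m$ be given. For each $G\in\mathcal C$ the
corresponding $\vec B$ is a settled $p$-chain, so $\vec B\cat C\in W_e^G$
for some $C>m$. By compactness finitely many such $C$ serve all $G$.
Appending their union to $\vec K$ gives a member of $V$. Thus $V$ is
$p$-progressive and contains a full settled $p$-chain. Then so does
$W_e^G$, for every $G\in\mathcal C$.
\end{proof}

\begin{fact}
\label{coh}
If $Z$ is tame and $X\leq_TZ$ is infinite, then every uniformly
$Z$-computable sequence $R_0,R_1,\ldots$ has a cohesive set
$G\subseteq X$ with $Z\oplus G$ tame.
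\end{fact}
\begin{proof}
Use only conditions with $Z$-computable reservoirs, starting from
$(\emptyset,X)$. We can always lengthen the stem, and shrink the
reservoir into $R_i$ or its complement. It remains to secure a given
$R(p,e)$ below a given $(\sigma,Y)$. Suppose this is impossible. Let $V$
be the union of the $W_e[\sigma\cup F]$ over all finite $F\subseteq Y$.
This set is $Z$-c.e. Case ii fails for each condition with stem
$\sigma\cup F$ and reservoir $\{y\in Y:F<\{y\}\}$, so $V$ is
$p$-progressive. Hence $V$ contains a full settled $p$-chain, and Case i
holds for one of these conditions, a contradiction.
\end{proof}

\begin{definition}
$\Thin(n,d)$ is the following assertion. For every tame $Z$, every
infinite $X\leq_TZ$ and every coloring $g$ of $[\omega]^n$ with finitely
many colors, there is an infinite $G\subseteq X$ with $Z\oplus G$ tame
and $|g([G]^n)|\leq d$.

$\Free(n)$ is the same assertion for every $f:[\omega]^n\to\omega$, with
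the conclusion that $G$ is free for $f$.
\end{definition}

No effectivity is required of $g$ or $f$. Both $\Thin(0,1)$ and
$\Free(0)$ are trivially true. Replacing $Z$ by $Z\oplus G$ and $X$ by
$G$, we may apply these assertions finitely many times in succession.

\begin{fact}
\label{stepup}
$\Thin(n,d)$ implies the conclusion of $\Thin(n+1,d)$ for $g\leq_TZ$, and
$\Free(n)$ implies the conclusion of $\Free(n+1)$ for $f\leq_TZ$.
\end{fact}
\begin{proof}
Let $h\leq_TZ$ be the given function on $[\omega]^{n+1}$. By Fact
\ref{coh} take $C\subseteq X$, with $Z\oplus C$ tame, which is cohesive
for the sets $\{y:t<\{y\},\ h(t\cup\{y\})=v\}$, where $t\in[\omega]^n$
and $v\in\omega$. Let $h^*(t)=v$ if $h(t\cup\{y\})=v$ for almost all
$y\in C$, and let $h^*(t)=0$ if there is no such $v$. Apply the
hypothesis to $h^*$ to get $H\subseteq C$ with $Z\oplus H$ tame. We pick
the elements of $G\subseteq H$ in increasing order, computably in
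$Z\oplus H$. Let $E$ be the set of those picked so far.

In the first case, pick $y$ such that $h(t\cup\{y\})$ lies in the finite
set $h^*([H]^n)$ for all $t\in[E]^n$. In the second case, pick $y$ above
all values of $h$ on $[E]^{n+1}$ and such that
$h(t\cup\{y\})\notin E\setminus t$ for all $t\in[E]^n$. In both cases
almost every $y\in H$ qualifies, because a value taken by
$h(t\cup\{y\})$ for infinitely many $y\in H$ equals $h^*(t)$.
\end{proof}

For the next definition and fact, fix $n,d\geq1$ such that
\begin{equation}
\label{IH}
\Thin(s,d)\text{ and }\Free(s)\text{ hold for all }s<n.
\end{equation}
This is the case for $n=d=1$.

\begin{definition}
A family $\cE$ of nonempty subsets of a finite set $I$ is
\emph{$b$-large on $I$} iff, for every $\gamma:[I]^{\leq n}\to b$ and
every map $\Psi$ from $[I]^{\leq n}$ to subsets of $I$ of size at most
$b$, some $E\in\cE$ satisfies
\begin{equation}
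\label{good}
|\gamma([E]^s)|\leq d\ \text{ for all }s\leq n,\qquad
\Psi(t)\cap E\subseteq t\ \text{ for all }t\in[E]^{\leq n}.
\end{equation}
\end{definition}

This is a decidable property of $\cE$, $I$ and $b$.

\begin{fact}
\label{large}
Let $X$ be a reservoir and let $\cF$ be a $Z\oplus X$-c.e.\ family of
blocks in $X$. Suppose that every reservoir $Y\subseteq X$ includes a
member of $\cF$. Then for every $b\geq1$ there is a finite $I\subseteq X$
such that $\{E\in\cF:E\subseteq I\}$ is $b$-large on $I$.
\end{fact}
\begin{proof}
Suppose not. Consider the pairs $(\gamma,\Psi)$, where
$\gamma:[X]^{\leq n}\to b$ and $\Psi$ maps $[X]^{\leq n}$ to subsets of
$X$ of size at most $b$, such that no $E\in\cF$ satisfies \eqref{good}.
Code $\Psi$ by the relation $x\in\Psi(t)$. These pairs form a
$\Pi^{0,Z\oplus X}_1$ class, which is nonempty by compactness. By Fact
\ref{wkl} it has a member such that
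$Z_1=Z\oplus X\oplus\gamma\oplus\Psi$ is tame.

For $1\leq s\leq n$, the elements of $\Psi(t)$ below $\max t$, for
$t\in[X]^s$, are listed by $b$ many $Z_1$-computable functions of $t$
(with default value $\max t$). By \eqref{IH} and finitely many uses of
Fact \ref{stepup}, there is an infinite $Y\subseteq X$, with
$Z_1\oplus Y$ tame, which is free for all these functions and satisfies
$|\gamma([Y]^s)|\leq d$ for all $s\leq n$. Each $\Psi(t)$ is finite and
membership in it is $Z_1$-decidable. So we can thin out $Y$, computably
in $Z_1\oplus Y$, in such a way that no element lies in $\Psi(t)$ for a
set $t$ of smaller elements. The result is a reservoir all of whose
finite subsets satisfy \eqref{good}. It includes a member of $\cF$, a
contradiction.
\end{proof}

\section{Construction and verification}
\label{sec4}

\subsection{Schemes and arrays}
\label{subsec5}
We need the same forcing argument three times, so we state it in a
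general form. Fix a tame $Z$, and $n,d$ satisfying \eqref{IH}. Largeness
refers to these $n$ and $d$.

\begin{definition}
A \emph{scheme} consists of the following.
\begin{enumerate}
\item A nonempty finite set $S$ of \emph{sides} and, for each $c\in S$, a
class $\PP_c$ of conditions. It contains $(\emptyset,X)$ for every
reservoir $X$, and is closed under passing to a smaller reservoir.
\item For each function $\alpha$ from a finite set $J\subseteq\omega$ to
$\ell$, a finite set $\Lambda(\alpha)$ of \emph{guesses}, which can be
computed from $\alpha$.
\item A computable relation ``$\lambda$ \emph{approves} $F$ for $c$'',
where $\lambda\in\Lambda(\alpha)$, $F\subseteq J$ and $c\in S$. It is
preserved when $F$ is replaced by a subset.
\end{enumerate}
The scheme is \emph{sound} iff for every reservoir $X$ and every finite
$J\subseteq X$ there are $\lambda\in\Lambda(A\upharpoonright J)$ and a
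reservoir $Y\subseteq X$, with $J<Y$, such that for all $c,\sigma,F$,
\[
(\sigma,X)\in\PP_c\text{ and $\lambda$ approves $F$ for $c$}
\quad\Longrightarrow\quad(\sigma\cup F,Y)\in\PP_c.
\]
\end{definition}

The classes $\PP_c$ need not be effective in any sense.

\begin{definition}
Let $q$ be a pattern with $N$ vertices and let
$b:\omega\to\omega\setminus\{0\}$. A \emph{$(q,b)$-array} is a sequence
$(I_j,\cE_j,\lambda_j)_{j<N}$, where $I_0<\cdots<I_{N-1}$ are blocks,
such that for each $j<N$, writing $J_j=\bigcup_{i<j}I_i$:
\begin{itemize}
\item[(a)] $\cE_j$ is $b(|J_j|)$-large on $I_j$, and
$\lambda_j\in\Lambda(\alpha_j)$, where $\alpha_j:J_j\to\ell$ has the
value $q(i,j)$ on $I_i$.
\end{itemize}
The array \emph{carries} a pattern $p$ iff there are a side $c$, a set
$P\subseteq N$ realizing $p$ in $q$, and sets $F_i\in\cE_i$ for $i\in P$,
such that
\begin{equation}
\label{carry}
\text{for every $j\in P$, $\lambda_j$ approves }
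\bigcup\{F_i:i\in P,\ i<j\}\text{ for }c.
\end{equation}
The scheme is \emph{Ramsey} iff for every pattern $p$ there are a pattern
$q$ and a computable $b$ such that every $(q,b)$-array carries $p$.
\end{definition}

\subsection{Construction}
\label{subsec6}

\begin{proposition}
\label{key}
Let a sound Ramsey scheme and a reservoir $X_0$ be given. Then for some
side $c$ there is a sequence of conditions in $\PP_c$, each extending the
previous one, whose stems have an infinite union $G\subseteq X_0$ with
$Z\oplus G$ tame.
\end{proposition}
\begin{proof}
Suppose not. Call a condition in $\PP_c$ \emph{stuck} at a requirement
iff no proper extension of it in $\PP_c$ secures that requirement. For
every side $c$ and reservoir $X\subseteq X_0$, some extension of
$(\emptyset,X)$ in $\PP_c$ is stuck at some requirement. Otherwise we
could secure the requirements one after another by proper extensions and
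obtain $G$.

A stuck condition stays stuck when its reservoir shrinks. So, treating
the sides in turn, we find one reservoir $X$ and, for each $c\in S$, a
condition $(\sigma_c,X)\in\PP_c$ stuck at some $R(p_c,e_c)$. Let $p_c$
have $r_c+1$ vertices. Choose a pattern $p$ in which every $p_c$ is
realized by a set of vertices not containing $0$. Let $q$, with $N$
vertices, and the computable function $b$ be such that every
$(q,b)$-array carries $p$. Let $q^+$ be $q$ with a last vertex added
arbitrarily. We shall define a $Z\oplus X$-c.e.\ set $V$ that is
$q^+$-progressive but has no member of length $N$. This contradicts the
tameness of $Z\oplus X$.

\medskip
\noindent\emph{Definition of $V$.}
Suppose that $j<N$ and that we are given blocks $K_0<\cdots<K_{j-1}$,
blocks $I_i\subseteq K_i\cap X$ for $i<j$, and a guess
$\lambda_j\in\Lambda(\alpha_j)$. A \emph{candidate at $j$} is a triple
$(c,F,\vec B)$ such that:
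\begin{itemize}
\item $c\in S$, the set $F\subseteq J_j$ is nonempty, and $\lambda_j$
approves $F$ for $c$;
\item $\vec B=(B_0,\ldots,B_{s-1})\in W_{e_c}[\sigma_c\cup F]$, where
$0\leq s\leq r_c$;
\item there are $i_0<\cdots<i_{s-1}<j$ such that $B_h\subseteq K_{i_h}$
for all $h<s$, and $\{i_0,\ldots,i_{s-1},j\}$ realizes
$p_c\upharpoonright[s+1]^2$ in $q$.
\end{itemize}
There are finitely many candidates at $j$, and $Z$ computes their list
from the data.

Let $V$ be the set of sequences of blocks $K_0<\cdots<K_{L-1}$, with
$0\leq L\leq N$, for which there are $(I_j,\cE_j,\lambda_j)_{j<L}$ such
that, for each $j<L$, $I_j$ is a block in $K_j\cap X$, clause (a) holds,
and:
\begin{itemize}
\item[(b)] in every candidate $(c,F,\vec B)$ at $j$, the length of
$\vec B$ is less than $r_c$;
\item[(c)] for every candidate $(c,F,\vec B)$ at $j$ and every
$E\in\cE_j$, there are $E'\subseteq E$ and a block $C\subseteq K_j$ with
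$\vec B\cat C\in W_{e_c}[\sigma_c\cup F\cup E']$.
\end{itemize}
Then $V$ is $Z\oplus X$-c.e.\ and contains the empty sequence.

\medskip
\noindent\emph{$V$ is $q^+$-progressive.}
Let $\vec K\in V$ be a settled $q^+$-chain of length $j<N$, and fix
witnesses for its membership in $V$. Let $m$ be given; we may assume that
it exceeds all elements of the blocks of $\vec K$. As $\vec K$ is
settled, $\alpha_j=A\upharpoonright J_j$. Let
$\lambda_j\in\Lambda(\alpha_j)$ and $Y\subseteq X$ be given by soundness
for $J_j$. We may assume $Y>m$.

Consider a candidate $(c,F,\vec B)$ at $j$, with $s$ and
$i_0,\ldots,i_{s-1}$ as above. For $h<h'<s$, the value of $u$ between
$B_h$ and $B_{h'}$ is $q(i_h,i_{h'})=p_c(h,h')$. The value of $A$ on
$B_h$ is $q(i_h,j)=p_c(h,s)$. So $\vec B$ is a settled $p_c$-chain. For
every reservoir $Y'\subseteq Y$, the condition $(\sigma_c\cup F,Y')$ is a
proper extension of $(\sigma_c,X)$ in $\PP_c$, and therefore does not
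secure $R(p_c,e_c)$. The failure of Case i gives (b). The failure of Case
ii gives a finite $E'\subseteq Y'$ such that
\begin{equation}
\label{serve}
\vec B\cat C\in W_{e_c}[\sigma_c\cup F\cup E']
\quad\text{for some block }C>m.
\end{equation}

Let $\cF$ be the family of blocks $E\subseteq Y$ that include, for every
candidate at $j$, a set $E'$ satisfying \eqref{serve}. It is
$Z\oplus Y$-c.e. As there are finitely many candidates, every reservoir
$Y'\subseteq Y$ includes a member of $\cF$. By Fact \ref{large} there is
a block $I_j\subseteq Y$ on which $\cE_j=\{E\in\cF:E\subseteq I_j\}$ is
$b(|J_j|)$-large. For each candidate and each $E\in\cE_j$ choose
$E'\subseteq E$ and $C$ as in \eqref{serve}, and let $K_j$ be the union
of $I_j$ and these finitely many $C$. Then $K_j>m$, and (a), (b), (c)
hold at $j$. Thus $\vec K\cat K_j\in V$.

\medskip
\noindent\emph{$V$ has no member of length $N$.}
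The witnesses for such a member would form a $(q,b)$-array, which carries
$p$. Let $c$, $P$ and $(F_i)_{i\in P}$ be as in \eqref{carry}, and put
$r=r_c$. By the choice of $p$ there are $i_*<i_0<\cdots<i_r$ in $P$ such
that $\{i_0,\ldots,i_r\}$ realizes $p_c$ in $q$.

By induction on $s\leq r$ we find a candidate $(c,F,\vec B)$ at $i_s$
such that $\vec B$ has length $s$, $B_h\subseteq K_{i_h}$ for $h<s$, and
\[
F\subseteq F_{i_*}\cup F_{i_0}\cup\cdots\cup F_{i_{s-1}}.
\]
For $s=0$ take $F=F_{i_*}$ and the empty sequence. Given such a candidate
with $s<r$, apply (c) at $i_s$ with $E=F_{i_s}$ to get $E'$ and $C$. By
\eqref{carry}, and because approval passes to subsets,
$\lambda_{i_{s+1}}$ approves $F\cup E'$ for $c$. So
$(c,F\cup E',\vec B\cat C)$ is a suitable candidate at $i_{s+1}$. For
$s=r$ we obtain a candidate that violates (b).
\end{proof}

\subsection{Verification}
\label{subsec7}
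Proposition \ref{key} yields the following three lemmas.

\begin{lemma}
\label{canon}
Let $Z$ be tame, let $X_0\leq_TZ$ be infinite and let $g:\omega\to k$ be
arbitrary. There are $\varphi:\ell\to k$ and an infinite
$G\subseteq X_0$ such that $Z\oplus G$ is tame and $g=\varphi\circ A$ on
$G$.
\end{lemma}

\begin{lemma}
\label{thin}
If \eqref{IH} holds, then $\Thin(n,d')$ holds for some $d'\geq d$.
\end{lemma}

\begin{lemma}
\label{free}
If \eqref{IH} and $\Thin(n,d)$ hold, then $\Free(n)$ holds.
\end{lemma}

We first deduce the main theorem from them.

\begin{proof}[Proof of Theorem \ref{main}]
Hypothesis \eqref{IH} stays true when $d$ increases. So by Lemmas
\ref{thin} and \ref{free} and induction, for every $n$ we have
$\Free(n)$, and $\Thin(n,d_n)$ for some $d_n$.

Next let $Z$ be tame, and let it compute $g:[\omega]^2\to k$ and an
infinite set $X$. By Fact \ref{coh} there is an infinite $C\subseteq X$,
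with $Z\oplus C$ tame, such that $g^*(x)=\lim_{y\in C}g(x,y)$ exists for
all $x$. By Lemma \ref{canon} there are $\varphi$ and an infinite
$G\subseteq C$, with $Z\oplus G$ tame, on which $g^*=\varphi\circ A$. For
each $x\in G$ we then have $g(x,y)=\varphi(u(x,y))$ for almost all
$y\in G$. Picking elements one at a time, $Z\oplus G$ computes an
infinite $H\subseteq G$ with $g=\varphi\circ u$ on $[H]^2$.

Now build tame sets $\emptyset=Z_0\leq_TZ_1\leq_T\cdots$. At each step,
take an instance computable from the current set and join a solution to
that set. The instance is an infinite binary tree (Fact \ref{wkl}), a
sequence of sets (Fact \ref{coh}), a function on $n$-tuples
($\Free(n)$), a finite coloring of $n$-tuples ($\Thin(n,d_n)$), or a pair
$(g,X)$ as in the previous paragraph. Arrange the steps so that every
instance computable from some $Z_s$ is treated. Let $\cM$ be the class of
sets computable from some $Z_s$. It is an $\omega$-model of
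$\WKL+\COH+\FS$ satisfying (2), and (3) with $k=d_n+1$. All its members
are tame, so Fact \ref{realize} gives (1).
\end{proof}

We turn to the proofs of the lemmas. Only the first is needed to separate
$\TS^2_3$ from $\SEM$.

\begin{proof}[Proof of Lemma \ref{canon}]
Take $n=d=1$. The sides are the maps $\varphi:\ell\to k$, and
$\PP_\varphi$ consists of the conditions on whose stem
$g=\varphi\circ A$. For $\alpha:J\to\ell$, let $\Lambda(\alpha)$ consist
of the pairs $(\alpha,\chi)$ with $\chi:J\to k$. Such a pair approves $F$
for $\varphi$ iff $\chi=\varphi\circ\alpha$ on $F$. The scheme is sound:
take $\chi=g\upharpoonright J$ and let $Y$ be the part of $X$ above $J$.

To see that it is Ramsey, let $p$ be given. Take $q$, with $N$ vertices,
from Fact \ref{NRfact} for $k$-colorings of pairs, and let $b$ be
constantly $k^N$. Consider a $(q,b)$-array, with guesses
$\lambda_j=(\alpha_j,\chi_j)$. By largeness there is $F_i\in\cE_i$ on
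which $x\mapsto(\chi_j(x))_{i<j<N}$ is constant. Let $h(i,j)$ be the
value of $\chi_j$ on $F_i$. There are a set $P$ realizing $p$ in $q$ and
a map $\varphi:\ell\to k$ with $h=\varphi\circ q$ on $[P]^2$. For $i<j$
in $P$ and $x\in F_i$ we get
\[
\chi_j(x)=h(i,j)=\varphi(q(i,j))=\varphi(\alpha_j(x)).
\]
This is \eqref{carry} for the side $\varphi$. Now apply Proposition
\ref{key}.
\end{proof}

For higher exponents we must also control tuples that meet several
blocks. Put $\theta=n^nd^{n+1}$. In the next fact, colors, elements of
blocks and indices of blocks are regarded as three disjoint kinds of
objects.

\begin{fact}
\label{select}
For all $N,k$ there is a computable $b$ with the following property. Let
$I_0<\cdots<I_{N-1}$ be blocks, let $J_j=\bigcup_{i<j}I_i$, and let
$\cE_j$ be $b(|J_j|)$-large on $I_j$. For $j<N$, let $\lambda_j$ assign
to each $t\in[J_j]^{\leq n}$ a set of at most $d$ objects, each of them
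one of $k$ colors or an element of $J_j$. Then there are $F_i\in\cE_i$,
and for each nonempty $a\in[N]^{\leq n+1}$ a set $\Theta(a)$ of at most
$\theta$ colors and indices, such that the following holds. If $j<N$,
$t\in[\bigcup_{i<j}F_i]^{\leq n}$ and
$a=\{i:t\cap F_i\neq\emptyset\}\cup\{j\}$, then
\begin{enumerate}
\item $\Theta(a)$ contains every color in $\lambda_j(t)$, and every index
$i$ such that $\lambda_j(t)$ meets $I_i$;
\item if $t$ meets $F_i$, then $\lambda_j(t)\cap F_i\subseteq t$.
\end{enumerate}
\end{fact}
\begin{proof}
Put $\lambda_j(t)=\emptyset$ for $t\notin[J_j]^{\leq n}$. For $i\leq N$,
let $\pi_i$ send the elements of $I_h$ to the index $h$ for each
$h\geq i$, and fix all other objects. Note that
$\pi_i\circ\pi_{i+1}=\pi_i$. We choose $F_{N-1},\ldots,F_0$ in this
order. When $F_h$ has been chosen for all $h\geq i$, define for $j<N$,
$w\subseteq J_i$ and $\vec s=(s_i,\ldots,s_{N-1})\in(n+1)^{N-i}$,
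\[
U_i(j,w,\vec s)=\bigcup\Big\{\pi_i(\lambda_j(w\cup z)):
z\subseteq\bigcup_{h\geq i}F_h,\ |z\cap F_h|=s_h\text{ for }h\geq i\Big\}.
\]
We maintain that $|U_i(j,w,\vec s)|\leq d^{1+\nu}$, where $\nu$ is the
number of nonzero entries of $\vec s$. This is true for $i=N$. The set is
empty if $\nu>n$, so its size will never exceed $d^{n+1}$.

To choose $F_i$, let $(j,w,\vec s)$ range over $j<N$, $w\subseteq J_i$
and $\vec s\in(n+1)^{N-i-1}$. There are at most
$T=N2^{|J_i|}(n+1)^N$ such triples. For $v\in[I_i]^{\leq n}$ put
\[
\gamma(v)=\big(\pi_i(U_{i+1}(j,w\cup v,\vec s))\big)_{j,w,\vec s},
\qquad
\Psi(v)=I_i\cap\bigcup_{j,w,\vec s}U_{i+1}(j,w\cup v,\vec s).
\]
Then $\gamma$ takes at most $2^{T(k+|J_i|+N)}$ values and
$|\Psi(v)|\leq Td^{n+1}$. Neither bound depends on $I_i$ or on later
blocks, and we let $b(|J_i|)$ be the larger of the two. Take
$F_i\in\cE_i$ satisfying \eqref{good} for $\gamma$ and $\Psi$. The set
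$U_i(j,w,(s_i,\vec s))$ is the union of the entries of $\gamma(v)$ at
$(j,w,\vec s)$, for $v\in[F_i]^{s_i}$. There are at most $d$ such entries
if $s_i>0$, and one if $s_i=0$. So the bound is maintained.

For (2), write $t=w\cup v\cup z$, where $w=t\cap J_i$, $v=t\cap F_i$ and
$z>\max I_i$. As $\pi_{i+1}$ fixes the elements of $I_i$, we have
$\lambda_j(t)\cap I_i\subseteq\Psi(v)$, and $\Psi(v)\cap F_i\subseteq v$.

For (1), let $\Theta(a)$ be the union of the sets
$U_0(\max a,\emptyset,\vec s)$ over those $\vec s$ whose nonzero entries
are exactly at the places in $a\setminus\{\max a\}$. There are at most
$n^n$ such $\vec s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{thin}]
Let $d'=n\ell^{n(n+1)/2}\theta$ and $k=d'+1$. It suffices to find, for a
given $g:[\omega]^n\to k$, a set $G$ as in the definition of $\Thin$ on
which $g$ omits a color. Indeed, while a coloring has more than $d'$
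colors, we can group them into $k$ nonempty classes and remove one class.

The sides are the colors $c<k$. Let $(\sigma,X)\in\PP_c$ iff $g(t)\neq c$
for every $t\in[\sigma\cup X]^n$ that meets $\sigma$. For
$\alpha:J\to\ell$, a guess in $\Lambda(\alpha)$ is a map $\lambda$ from
$[J]^{\leq n}$ to sets of at most $d$ colors, with
$\lambda(\emptyset)=\emptyset$. It approves $F$ for $c$ iff
$c\notin\lambda(t)$ for all $t\in[F]^{\leq n}$.

\emph{The scheme is sound.} Given $X$ and $J$, use $\Thin(s,d)$ for $s<n$
finitely many times to get a reservoir $Y\subseteq X$, with $J<Y$, such
that for each nonempty $t\in[J]^{\leq n}$ the set
\[
\lambda(t)=\{g(t\cup y):y\in[Y]^{n-|t|}\}
\]
has at most $d$ elements. Suppose that $(\sigma,X)\in\PP_c$ and that
$\lambda$ approves $F$ for $c$. An $n$-element subset of
$\sigma\cup F\cup Y$ that meets $\sigma$ lies in $\sigma\cup X$, so its
color is not $c$. If it misses $\sigma$ and meets $F$ in a nonempty set
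$t$, its color is in $\lambda(t)$, so again it is not $c$.

\emph{The scheme is Ramsey.} Given $p$, take $q$ from Fact \ref{NRfact}
for $2^k$-colorings of sets of size at most $n+1$, and take $b$ from Fact
\ref{select}. Given a $(q,b)$-array, let $F_i$ and $\Theta$ be as in Fact
\ref{select}. There is $P$ realizing $p$ in $q$ such that, for nonempty
$a\in[P]^{\leq n+1}$, the set of colors in $\Theta(a)$ depends only on
the pattern of $a$. There are at most $n\ell^{n(n+1)/2}$ patterns with
between $2$ and $n+1$ vertices. So at most $d'$ colors occur in the sets
$\Theta(a)$ with $a\subseteq P$ and $2\leq|a|\leq n+1$. Let $c<k$ be a
color that does not occur. By Fact \ref{select}(1), and since
$\lambda_j(\emptyset)=\emptyset$, we have \eqref{carry} for $c$.

Proposition \ref{key} now gives $G$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{free}]
Let $f:[\omega]^n\to\omega$. There is just one side, which we suppress.
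Let $(\sigma,X)\in\PP$ iff for every $t\in[\sigma\cup X]^n$,
\[
f(t)\notin\sigma\setminus t,\qquad\text{and}\qquad
f(t)\notin X\setminus t\ \text{ if $t$ meets $\sigma$}.
\]
In particular, stems are free for $f$. For $\alpha:J\to\ell$, a guess in
$\Lambda(\alpha)$ is a map $\lambda$ from $[J]^{\leq n}$ to subsets of
$J$ of size at most $d$. It approves $F$ iff
$\lambda(t)\cap F\subseteq t$ for all $t\in[F]^{\leq n}$.

\emph{The scheme is sound.} Let $X$ and $J$ be given. We use
$\Thin(s,d)$ for $s\leq n$, treating all values outside $J$ as one color,
and $\Free(s)$ for $s<n$. This gives a reservoir $Y\subseteq X$, with
$J<Y$, such that for each $v\in[J]^{\leq n}$ the set
\[
\lambda(v)=J\cap\{f(v\cup y):y\in[Y]^{n-|v|}\}
\]
has at most $d$ elements, and $Y$ is free for $y\mapsto f(v\cup y)$ if
$v\neq\emptyset$.

Suppose that $(\sigma,X)\in\PP$ and that $\lambda$ approves $F$. Let
$t\in[\sigma\cup F\cup Y]^n$. We have $f(t)\notin\sigma\setminus t$, and
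if $t$ meets $\sigma$ then also $f(t)\notin(F\cup Y)\setminus t$.
Otherwise $t=v\cup y$ with $v\subseteq F$ and $y\subseteq Y$. If
$f(t)\in F$, then $f(t)\in\lambda(v)\cap F\subseteq v$. If
$v\neq\emptyset$, then $f(t)\notin Y\setminus y$. So
$(\sigma\cup F,Y)\in\PP$.

\emph{The scheme is Ramsey.} Let $p$ have $r$ vertices and fix
$M>r2^r\theta$. Form $q$ by replacing each vertex of $p$ with an interval
of $M$ vertices. Pairs from different intervals are colored as in $p$,
and pairs within an interval get color $0$. Take $b$ from Fact
\ref{select}. Given a $(q,b)$-array, let $F_i$ and $\Theta$ be as in that
fact.

Choose one vertex from each interval, uniformly and independently. The
resulting set $P$ realizes $p$ in $q$. Fix between $1$ and $n+1$ of the
intervals, and let $a$ be the set of vertices chosen from them. The
vertex chosen from any one other interval lies in $\Theta(a)$ with
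probability at most $\theta/M$. There are at most $r2^r$ such events, so
for some $P$ none of them occurs. That is,
$\Theta(a)\cap P\subseteq a$ for all nonempty $a\in[P]^{\leq n+1}$.

To check \eqref{carry}, let $j\in P$, $F=\bigcup\{F_i:i\in P,\ i<j\}$ and
$t\in[F]^{\leq n}$. Suppose that $x\in\lambda_j(t)\cap F_i$, where
$i\in P$ and $i<j$. With $a$ as in Fact \ref{select}, part (1) gives
$i\in\Theta(a)\cap P\subseteq a$. So $t$ meets $F_i$, and part (2) gives
$x\in t$. Thus $\lambda_j$ approves $F$.

Proposition \ref{key} gives a set $G$ which is an increasing union of
free sets, and so is free.
\end{proof}

\section{Applications}
\label{sec5}

\begin{proof}[Proof of Corollary \ref{cor1}]
Take $u$ and $\cM$ from Theorem \ref{main} with $\ell=2$. For $x<y$,
direct the edge from $x$ to $y$ if $u(x,y)=1$, and from $y$ to $x$
otherwise. This tournament is computable and stable. Every infinite set
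in $\cM$ contains $x<y<z$ with $u(x,y)=u(y,z)=1$ and $u(x,z)=0$, which is
a $3$-cycle. So $\SEM$ fails in $\cM$. By Theorem \ref{main}(2), $\cM$
satisfies $\TS^2_k$ for every $k\geq3$. Finally, $\TS^2_2$ is $\RT^2_2$,
which implies $\EM$.
\end{proof}

The half Erd\H{o}s--Moser theorem of \cite{MP} fails in the same model,
since every infinite set in it violates transitivity in both colors.

\begin{proof}[Proof of Corollary \ref{cor2}]
Clearly (1) implies (2).

Suppose that (3) fails, so that some $p\in\cW$ takes at most $\ell$
values. Write $p=\psi\circ p'$, where $p'$ is an $\ell$-colored pattern
and $\psi:\ell\to k$. Take $u$ and $\cM$ from Theorem \ref{main}. Every
infinite set in $\cM$ has a subset realizing $p'$ in $u$, and hence
realizing $p$ in the computable coloring $\psi\circ u$. So (2) fails.

Suppose that (3) holds, and argue in $\RCA+\TS^2_{\ell+1}$. Let the
values of $f$ on the pairs from an infinite set lie in a set of more than
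$\ell$ colors. Group these colors into $\ell+1$ nonempty classes, and
pass to an infinite subset omitting one class. After at most $k$ such
steps we have an infinite set on which $f$ takes at most $\ell$ values.
No subset of it realizes a member of $\cW$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
Fix $p:[r]^m\to k$ in $\cW$. Let $\ell=r^2$, let $p':[r]^2\to\ell$ be
injective, and take $u$ and $\cM$ from Theorem \ref{main}. Given
$x_1<\cdots<x_m$, there is at most one set
$a=\{i_1<\cdots<i_m\}\subseteq r$ with $u(x_h,x_{h'})=p'(i_h,i_{h'})$ for
all $h<h'$, because $m\geq2$. Let $f(\{x_1,\ldots,x_m\})=p(a)$ if $a$
exists, and $0$ otherwise. Then $f$ is computable, and a set realizing
$p'$ in $u$ realizes $p$ in $f$. So $f$ witnesses the failure of
$\RT^m_k(\cW)$ in $\cM$.
\end{proof}

\section{Remarks}
\label{sec6}

\begin{remark}
The number of colors in Theorem \ref{main} is optimal for pairs. By (1),
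$u$ takes all $\ell$ values on every infinite set in $\cM$, so
$\TS^2_\ell$ fails there. In particular the theorem contains Patey's
separation of $\TS^2_{\ell+1}$ from $\TS^2_\ell$ \cite{PateyThin}.
\end{remark}

\begin{remark}
The set $V$ in Proposition \ref{key} never consults the instance being
solved. The instance serves only to show that a suitable guess exists
whenever the chain built so far is settled. This is why Lemmas
\ref{canon}--\ref{free} hold for instances of arbitrary complexity.
\end{remark}

\begin{question}
For $n\geq3$, what is the least $k$ such that $\TS^n_k$ does not imply
$\EM$? Corollary \ref{cor1} shows that for $n=2$ it is $3$. We have not
tried to optimize the bounds in Lemma \ref{thin}.
\end{question}

\begin{question}
The model in Corollary \ref{cor3} depends on the statement to be refuted.
Is there a single $\omega$-model of $\FS$ in which every Ramsey-like
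statement of exponent at least two fails?
\end{question}

\end{document}
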